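\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathrm{S}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\del}{\partial}

\title{Doubles of Lagrangian fillings are cusp doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two copies of an exact Lagrangian filling $L$ of a Legendrian in $\R^{2n-1}$
fit together to form a closed Legendrian $\Lambda(L,L)$ in $\R^{2n+1}$. We give
a simpler proof of the theorem of Courte and Ekholm that, up to Legendrian
isotopy, $\Lambda(L,L)$ depends only on the manifold $L$ and the induced
trivialization of $TL\otimes\C$. The proof rests on an explicit polynomial
isotopy that takes $\Lambda(L,L)$ to two nearby copies of the Legendrian lift
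of $L$, joined along a cusp edge.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $\Sigma$ be a closed Legendrian in standard contact $\R^{2n-1}$, $n\geq1$,
and let $L$ be an exact Lagrangian filling of $\Sigma$ in the symplectization
$\S\R^{2n-1}$. A construction of Ekholm \cite{Ek} joins two copies of $L$ along
$\Sigma$ and produces a closed Legendrian $\Lambda(L,L)\subset\R^{2n+1}$, the
\emph{double} of $L$. The double inherits all the Reeb chords of $\Sigma$.
Nevertheless, Courte and Ekholm \cite{CE} proved that its isotopy class retains
only homotopical information about $L$. Roy \cite{Roy} later treated disks in
pages of open books, Hughes and Roy \cite{HR} treated surfaces given by
Legendrian weaves, and Yildirim \cite{Yi} extended the method of \cite{CE} to
general fillings in pages of open books.

We give a new proof of the result of \cite{CE}. Write $\bar L$ for the compact
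manifold with boundary obtained by cutting off the cylindrical end of $L$. Since
$L$ is Lagrangian, $T\bar L\otimes\C$ comes with a homotopy class of
trivializations.

\begin{thm}[Courte--Ekholm]\label{t:main}
Let $L_0,L_1\subset\S\R^{2n-1}$ be exact Lagrangian fillings, possibly of
different Legendrians. If some diffeomorphism $\bar L_0\to\bar L_1$ matches the
trivializations of $T\bar L_0\otimes\C$ and $T\bar L_1\otimes\C$ up to
homotopy, then $\Lambda(L_0,L_0)$ and $\Lambda(L_1,L_1)$ are Legendrian
isotopic.
\end{thm}

\begin{cor}\label{c:disk}
The double of a Lagrangian disk filling is Legendrian isotopic to the standard
unknot.
\end{cor}

The proof in \cite{CE} deforms the contact form until the double bounds a
pre-Lagrangian with a singular Legendrian foliation. Two such pre-Lagrangians
are made to agree along one leaf, then near the singular set, then near the
leaf, and finally everywhere by extending isotopies that shrink them.

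We keep the first of these matching steps, which is an application of Gromov's
h-principle, and replace everything else by a computation. Let $f$ be a
Legendrian lift of $\bar L$. In suitable coordinates $(x,y,u,v,z)$, the formula
\[
f\pm\epsilon\left(v^{1/2}\,\del_u+\tfrac13v^{3/2}\,\del_z\right)
\]
defines a closed embedded Legendrian for every $\epsilon>0$. For small
$\epsilon$ it is a thin \emph{cusp double} of $f$, which can be carried along
when $f$ is deformed. As $\epsilon\to\infty$ it converges to $\Lambda(L,L)$,
after a rescaling and a shear. No neighborhood theorem, normal form or isotopy
extension is needed.

The idea of collapsing the double onto one of its halves comes from \cite{CE}.
Doubling along a cusp edge is familiar from microlocal sheaf theory, see
Nadler and Shende \cite{NS}. Our description of it by a flow is in the spirit
of Lagrangian suspension and of the flow handles of Mak and Wu \cite{MW}.

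\section{Two ways of doubling}

\subsection{Notation}\label{sec:notation}
We use coordinates $(x,y,u,v,z)$ on $\R^{2n+1}$, with $x,y\in\R^{n-1}$, and the
contact form
\[
\alpha=dz-y\,dx-v\,du .
\]
Let $\pi\colon\R^{2n+1}\to\R^{2n}=\C^n$ be the projection that forgets $z$. If
$f\colon K\to\R^{2n+1}$ is a Legendrian immersion, then $\pi f$ is a Lagrangian
immersion and the complexification of $d(\pi f)$ trivializes $TK\otimes\C$. We
call $f$ \emph{chordless} if $\pi f$ is an embedding.

On $\S\R^{2n-1}$ we use coordinates $(s,q,p,\zeta)$, where $s=e^t>0$ and
$q,p\in\R^{n-1}$, and the Liouville form $\lambda=s(d\zeta-p\,dq)$. The map
\begin{equation}\label{eq:half}
(x,y,u,v)=(q,\ sp,\ \zeta,\ 1-s)
\end{equation}
identifies $\S\R^{2n-1}$ symplectically with the half space
$\{v<1\}\subset\R^{2n}$. An \emph{exact Lagrangian filling} of $\Sigma$ is an
embedded $n$-manifold $L=\bar L\cup([s_0,\infty)\times\Sigma)$, with $\bar L$
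compact, such that $\lambda|_L=dh$ for a function $h$ of compact support. The
trivialization in Theorem \ref{t:main} is the one induced by \eqref{eq:half}.
As $\S\R^{2n-1}$ is contractible, any other symplectic trivialization of its
tangent bundle induces a homotopic one. To \emph{push $L$ down} means to
multiply $s$ by a small constant $\kappa>0$, which also multiplies $h$ by
$\kappa$.

We use two theorems of Gromov, both of which are also needed in \cite{CE}.
\begin{enumerate}
\item[(G1)] Two Legendrian immersions of an $n$-manifold in $\R^{2n+1}$ that
induce homotopic trivializations of the complexified tangent bundle are
homotopic through Legendrian immersions \cite{Gr86}, \cite[Section 16.1]{EM}.
\item[(G2)] There is no closed embedded exact Lagrangian in $\R^{2n}$
\cite{Gr85}.
\end{enumerate}
The only role of (G2) is to show that no component of $\bar L$ is closed.

\subsection{The double of a filling}\label{sec:double}
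Let $\rho\colon(-1,1)\to(0,\infty)$ be smooth and even, with $\rho'<0$ on
$(0,1)$ and $\rho(w)=1-|w|$ near $\pm1$. Push $L$ down until it is cylindrical
on a neighborhood of $\{s\geq\rho(0)\}$. The double $\Lambda(L,L)$ is the image
of the closed manifold $\{(m,w)\in L\times(-1,1): s(m)=\rho(w)\}$ under
\begin{equation}\label{eq:double}
(m,w)\longmapsto\bigl(q,\ sp,\ w,\ \rho'(w)\zeta,\ s\zeta-h\bigr),
\end{equation}
where $s,q,p,\zeta,h$ are evaluated at $m$. This map pulls $\alpha$ back to
$\lambda-dh=0$. It is an embedding: one reads off $w$, $s$, $q$, $p$ from the
image point, and then $\zeta$ from the $v$-coordinate if $w\neq0$, or from the
$z$-coordinate near $w=0$, where $h=0$. The admissible $\rho$ form a convex
set, so the isotopy class depends neither on $\rho$ nor on how far $L$ is
pushed down.

Formula \eqref{eq:double} is the definition of \cite[Section 2.2]{CE}, written
for the contact form called $\alpha'$ there, with $(u,v)=(x_n,y_n)$. Indeed,
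for $w>0$ and without the term $-h$, it inverts their Liouville embedding of
the hypersurface $\{z=v\rho(u)/\rho'(u)\}$ in $\S\R^{2n-1}$. The half $w<0$ is
the image of the half $w>0$ under $(u,v)\mapsto(-u,-v)$.

\subsection{The cusp double}\label{sec:cusp}
Let $K$ be a compact $n$-manifold with boundary. A \emph{defining function} is
a smooth $b\colon K\to[0,\infty)$ with $b^{-1}(0)=\del K$ and $db\neq0$ along
$\del K$. Then
\[
D_b=\{(m,w)\in K\times\R: w^2=b(m)\}
\]
is a smooth closed manifold, the double of $K$. For a second defining function
$b'$, the ratio $b'/b$ extends to a smooth positive function on $K$, and
multiplying $w$ by $\sqrt{b'/b}$ identifies $D_b$ with $D_{b'}$.

Let $f\colon K\to\R^{2n+1}$ be chordless. Choose a function $B$ on $\R^{2n+1}$,
independent of $z$, such that $b=B\circ f$ is a defining function. This is
possible because $\pi f$ is an embedding. Define a vector field $V$ by
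\begin{equation}\label{eq:V}
\iota_Vd\alpha=dB,\qquad \alpha(V)=-\tfrac23B,
\end{equation}
and let $\varphi_r$ be its flow. Put
\[
E(m,r)=\varphi_r(f(m)),\qquad
T_\epsilon\colon D_b\to\R^{2n+1},\quad T_\epsilon(m,w)=E(m,\epsilon w).
\]

\begin{lem}\label{l:cusp}
Whenever $T_\epsilon$ is defined, $T_\epsilon^*\alpha=0$. For all small
$\epsilon>0$ it is an embedding. The resulting Legendrian isotopy class $[f]$
does not depend on $\epsilon$ or $B$, and is constant along paths of chordless
maps.
\end{lem}

\begin{proof}
By \eqref{eq:V}, $dB(V)=0$ and $\mathcal L_V\alpha=\frac13dB$. Hence
$\varphi_r^*\alpha=\alpha+\frac r3dB$ and
\[
E^*\alpha=\tfrac13(r\,db-2b\,dr).
\]
This form vanishes when we substitute $r=\epsilon w$ and $b=w^2$.

The field $V$ is nowhere tangent to $f(K)$, since at a point of tangency
\eqref{eq:V} would give $b=0$ and $db=0$. So $E$ embeds
$K\times[-\delta,\delta]$ for some $\delta>0$, and $T_\epsilon$ is an embedding
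for all small $\epsilon>0$.

By compactness, a single $\delta$ works along a path $(f_\tau,B_\tau)$,
$\tau\in[0,1]$, so such a path gives a Legendrian isotopy. For fixed $f$ the
possible $B$ form a convex set, so $[f]$ is independent of $B$. Finally, if
$f_\tau$ is a path of chordless maps, then $(m,\tau)\mapsto(\pi f_\tau(m),\tau)$
is an embedding. A fixed defining function $b$ therefore extends to a smooth
family $B_\tau$ with $B_\tau\circ f_\tau=b$.
\end{proof}

We call $[f]$ the \emph{cusp double} of $f$. It is unchanged if $f$ is
precomposed with a diffeomorphism.

\section{Proofs of Theorem \ref{t:main} and Corollary \ref{c:disk}}

\subsection{Proof of Theorem \ref{t:main}}
Let $L$ be a filling. Extend $h$ to a compactly supported function $H$ on
$\S\R^{2n-1}$. Pushing down replaces $H$ by $\kappa H(s/\kappa,q,p,\zeta)$, so
we may assume that
\[
|\del_\zeta H|\leq\tfrac12
\]
and that $L$ is cylindrical over $\{s\geq\frac12\}$. Let $K=L\cap\{s\leq1\}$,
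a copy of $\bar L$, and consider
\[
f=(q,\ sp,\ \zeta,\ 1-s,\ \zeta-h)\colon K\to\R^{2n+1}.
\]
We have $f^*\alpha=\lambda-dh=0$, and $\pi f$ is the embedding \eqref{eq:half}.
So $f$ is chordless and induces the given trivialization. Steps 1 and 2 show
that $\Lambda(L,L)$ represents $[f]$, and Step 3 shows that $[f]$ depends only
on the trivialization.

\subsubsection*{Step 1: Widening the cusp double}
Take $B=v$. Then $b=1-s$ and $V=\del_u+\frac v3\del_z$, so that on
$D_b=\{s=1-w^2\}$
\[
T_\epsilon(m,w)=\left(q,\ sp,\ \zeta+\epsilon w,\ w^2,\
\zeta-h+\tfrac13\epsilon w^3\right).
\]
View $H$ as a function on $\{v<1\}\subset\R^{2n+1}$ by means of
\eqref{eq:half}. The function $z-u+H$ vanishes on $f(K)$, and its derivative
along $V$ is
\[
\tfrac v3-1+\del_\zeta H<\tfrac13-1+\tfrac12<0.
\]
Thus a flow line of $V$ meets $f(K)$ at most once and is never tangent to it,
and $E$ is an injective immersion of all of $K\times\R$. It follows that
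$T_\epsilon$ is a Legendrian embedding in the class $[f]$ for \emph{every}
$\epsilon>0$.

\subsubsection*{Step 2: The limit $\epsilon\to\infty$}
For $c>0$ and $k\in\R$, the diffeomorphism
\[
\Phi_{c,k}(x,y,u,v,z)=\left(x,\ y,\ cu,\ \tfrac1c(v-ku^2),\
z-\tfrac13ku^3\right)
\]
preserves $\alpha$, and $\Phi_{1,0}$ is the identity. Hence
$G_c=\Phi_{c,c^2}\circ T_{1/c}$ is a Legendrian embedding in the class $[f]$
for every $c>0$. Expanding, and using $1-w^2=s$, we find
\[
G_c(m,w)=\left(q,\ sp,\ w+c\zeta,\ -2w\zeta-c\zeta^2,\
s\zeta-h-cw\zeta^2-\tfrac13c^2\zeta^3\right).
\]
The right hand side is polynomial in $c$, and at $c=0$ it is \eqref{eq:double}
with $\rho(w)=1-w^2$. This choice of $\rho$ is allowed: since $\min_Ls>0$, we
can correct $\rho$ near $\pm1$ without changing \eqref{eq:double} or its
domain. So $G_c$, $0\leq c\leq1$, is a Legendrian isotopy from $\Lambda(L,L)$
to a representative of $[f]$.

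\subsubsection*{Step 3: Connecting the lifts}
By (G2), no component of $K$ is closed. In view of Lemma \ref{l:cusp}, it
remains to show that for such $K$ any two chordless maps
$f_0,f_1\colon K\to\R^{2n+1}$ with homotopic trivializations are joined by a
path of chordless maps. We argue as in \cite[Section 3.1, Step 3]{CE}, but in
the Lagrangian projection.

By (G1), there is a path $f_\tau$ of Legendrian immersions of the interior of
$K$ from $f_0$ to $f_1$. As $K$ has no closed component, it has a spine: a
finite complex $S\subset\operatorname{int}K$ of dimension at most $n-1$ such
that $K$ can be isotoped, inside itself, into any neighborhood of $S$. The
equation
\[
\pi f_\tau(m)=\pi f_\tau(m'),\qquad m,m'\in S,\quad m\neq m',
\]
imposes $2n$ conditions on at most $2n-1$ parameters. It has no solutions with
$m$ close to $m'$, or with $\tau$ close to $0$ or $1$. Elsewhere we can move
$\pi f_\tau(m)$ in any direction while fixing $\pi f_\tau(m')$, by applying the
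contact lift of a Hamiltonian isotopy, supported near $\pi f_\tau(m)$, to the
sheet through $m$ only. So by transversality there are no solutions after a
small perturbation of the path with fixed endpoints.

The immersions $\pi f_\tau$ are now injective on $S$. By compactness they are
all injective on one neighborhood $U$ of $S$. Choose embeddings
$e_\tau\colon K\to K$ with $e_0=\mathrm{id}$ and $e_1(K)\subset U$. The three
paths
\[
f_0\circ e_\tau,\qquad f_\tau\circ e_1,\qquad f_1\circ e_{1-\tau}
\]
consist of chordless maps and together lead from $f_0$ to $f_1$. \qed

\subsection{Proof of Corollary \ref{c:disk}}
Write $X=(x,u)$ and $Y=(y,v)$. Any two trivializations over a disk are
homotopic. By Steps 1--3, the double of a disk filling therefore represents the
cusp double of the flat disk $\{|X|\leq1,\ Y=0,\ z=0\}$. With $B=1-|X|^2$ we
get $V=2X\cdot\del_Y-\frac23B\,\del_z$, and $T_\epsilon$ has the front
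\[
z=\pm\tfrac23\epsilon\,(1-|X|^2)^{3/2}.
\]
This is the front of the standard Legendrian unknot. \qed

\end{document}
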